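\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LP}{\textnormal{\textsc{StrongLP}}}
\newcommand{\OPT}{\mathrm{OPT}_{\mathrm{mig}}}
\newcommand{\OPTnm}{\mathrm{OPT}_{\mathrm{nonmig}}}
\newcommand{\OPTLP}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\E}{\mathbb E}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{The Approximability of Migratory Throughput Maximization\\ on Unrelated Machines and under Restricted Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

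\begin{abstract}
We study preemptive scheduling of $n$ weighted jobs with time windows on $m$ machines, where jobs may migrate and the weight of the completed jobs is to be maximized. Karakostas and Kolliopoulos gave an $O(\sqrt n)$-approximation on unrelated machines, assuming that each job fits into its window on each of its machines, and an $O(\log n)$-approximation under restricted assignment. We improve both ratios to $O(\log n/\log\log n)$, and we obtain $O(\log n)$ without the assumption. Our algorithms round their linear relaxation, whose integrality gap we show to be $\Omega(\log n/(\log\log n)^4)$. For some $\varepsilon>0$, approximation within $(\log n)^{\varepsilon}$ is NP-hard, so no constant ratio is possible unless $\mathrm P=\mathrm{NP}$. Finally, we determine the benefit of migration under restricted assignment as a function of $m$. The worst ratio between the migratory and the nonmigratory optimum is $\Theta(\sqrt m)$, and so is the number of copies of each machine needed to eliminate migration. This answers a question of Megow and Zondervan in the negative.
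\end{abstract}

\tableofcontents

\section{Introduction}

A set of $n$ jobs is to be processed on $m$ machines. Job $j$ has a weight $w_j$, a window $K_j=[r_j,d_j)$ of length $L_j$, and a set $\Gamma(j)$ of eligible machines. On \emph{unrelated machines}, its processing time $p_{ij}$ depends on the machine $i\in\Gamma(j)$. Under \emph{restricted assignment} it is the same number $p_j$ on all of them. A job can be interrupted and continued on another machine, but it cannot use two machines at once. Let $\OPT$ be the largest total weight of jobs that can be completed within their windows, and let $\OPTnm$ be the largest weight if each job has to stay on one machine. We call an instance \emph{valid} if $p_{ij}\le L_j$ for all $i\in\Gamma(j)$. Under restricted assignment this can always be assumed.

Karakostas and Kolliopoulos \cite{KK} introduced a linear relaxation, the \LP, and rounded it to nonmigratory schedules. They lose a factor $O(\sqrt n)$ on valid instances and $O(\log n)$ under restricted assignment, and they show that nonmigratory schedules can do no better. Their work and that of Megow and Zondervan \cite{MZ} raise four questions.
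\begin{enumerate}[label=(\arabic*),nosep]
\item Can an algorithm that uses migration beat $\sqrt n$ and $\log n$, respectively? This is the main open problem of \cite{KK}.
\item Can the ratio $O(\min\{n,m\})$ for instances that are not valid be improved substantially?
\item Is there a constant-factor approximation, and is the integrality gap of the \LP\ constant?
\item Under restricted assignment, how large can $\OPT/\OPTnm$ be in terms of $m$? Do $O(\log m)$ copies of each machine suffice to eliminate migration?
\end{enumerate}
This paper answers all four.

\subsection{Results and techniques}

Let $\OPTLP\ge\OPT$ be the optimum of the \LP. Throughout, $n\ge4$ and logarithms are binary. No effort is made to keep the constants small.

\begin{theorem}[Rounding with migration]\label{thm:main}
Given an instance on unrelated machines and a \LP\ solution of value $W$, a randomized polynomial-time algorithm finds a schedule of expected weight
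\begin{enumerate}[label=(\alph*),nosep]
\item $\Omega(W/\log n)$ on every instance;
\item $\Omega(W\log\log n/\log n)$ on valid instances, and in particular under restricted assignment.
\end{enumerate}
\end{theorem}

A job is \emph{rigid} if $p_j=L_j$. The next theorem holds already under restricted assignment, with rigid jobs whose windows form a laminar family.

\begin{theorem}[Integrality gap and hardness]\label{thm:lower}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item There are instances with at most $n$ jobs and $\OPTLP/\OPT=\Omega(\log n/(\log\log n)^4)$.
\item For some constant $\varepsilon>0$, it is NP-hard to approximate $\OPT$ within a factor $(\log n)^\varepsilon$.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:main} is optimal among roundings of the \LP, up to a power of $\log\log n$. Most of the improvement over $\sqrt n$ needs only a second machine per job.

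\begin{theorem}[Two machines per job]\label{thm:two}
Given a valid instance and a \LP\ solution of value $W$, a randomized polynomial-time algorithm finds a schedule of expected weight $\Omega(W/\min\{\log n,\sqrt m\})$ in which every job uses at most two machines. Under restricted assignment the schedule is nonmigratory.
\end{theorem}

\begin{theorem}[Machine copies]\label{thm:copies}
Suppose that all jobs of a restricted-assignment instance can be completed with migration. Then a nonmigratory schedule that completes all jobs on $O(\min\{\log n,\sqrt m\})$ copies of each machine can be found in deterministic polynomial time.
\end{theorem}

\begin{theorem}[Dependence on the number of machines]\label{thm:sqrt}
For every $k\ge2$ there is a restricted-assignment instance on $m=k^2+k$ machines in which all jobs can be completed with migration and $\OPT\ge\frac k2\OPTnm$. Completing all its jobs without migration takes at least $k/2$ copies of some machine.
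\end{theorem}

The table compares these results with the previous bounds. Its last three rows concern restricted assignment. The lower bound in the last row is that of \cite{MZ}.

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
 & \cite{KK,MZ} & this paper\\
\midrule
approximation, all instances & $O(\min\{n,m\})$ & $O(\log n)$\\
approximation, valid instances & $O(\min\{\sqrt n,m\})$ & $O(\min\{\log n/\log\log n,\sqrt m\})$\\
approximation, restricted assignment & $O(\min\{\log n,m\})$ & $O(\min\{\log n/\log\log n,\sqrt m\})$\\
\midrule
$\OPT/\OPTnm$ in terms of $m$ & $\Omega(\log m)$, $O(m)$ & $\Theta(\sqrt m)$\\
copies in terms of $m$ & $\Omega(\log m)$, $O(m)$ & $\Theta(\sqrt m)$\\
copies in terms of $n$ & $\Omega(\log n)$, $O(\log^2n)$ & $\Theta(\log n)$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Techniques.}
We measure the progress of a job against a reference speed. On faster machines the job gains, and on slower machines or while idle it loses. The gain can be collected on a single machine in at most two thirds of the window, and such a task is easy to schedule. What remains is to keep the loss small. Using a maximal inequality, we reduce this to a problem on a tree in which windows and processing times no longer appear. Each job occupies a subtree, each node has a fractional matching of its jobs to machines, and we need an integral matching at each node. All our upper bounds are short arguments on this tree.

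For Theorem~\ref{thm:lower} we read the time axis as a tree of scenarios. A job is released on a machine that will be needed again, so it has to move. It has many eligible machines, but in each scenario only one of them is of use, and which one is revealed after the job has been chosen. If that machine is blocked, the job stays and blocks its own machine. Blocked machines therefore multiply, unless the chosen jobs follow an independent set of a graph built into the instance.

\subsection{Related work}

\paragraph{Eliminating migration.}
On identical machines, Kalyanasundaram and Pruhs \cite{KP} showed that $O(m)$ machines suffice without migration, and Megow and Zondervan \cite{MZ} found the exact bound $2m-1$. For heterogeneous machines with additional speed see \cite{IM,DK}. The paper \cite{KK} is closest to ours and surveys the earlier NP-hardness results. Besides its relaxation, we use two of its ideas: averaging LP processing over a set of times to get a fractional matching, and its greedy rounding of jobs with large slack. Lemma~\ref{lem:shrink} extends the fact that, on identical machines, shrinking all slacks by a constant factor costs a constant factor in the number of machines \cite{CMS,IMPS}.

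\paragraph{Online load balancing.}
Our bounds in terms of $m$ come from a connection with the online assignment of temporary tasks. The upper bound runs the Robin Hood algorithm of Azar, Kalyanasundaram, Plotkin, Pruhs and Waarts \cite{AKPPW} along the paths of our tree. The lower bound unfolds into an offline instance the adversary of Armon, Azar, Epstein and Regev \cite{AAER} for tasks with known durations.

\paragraph{Contention resolution.}
Our algorithms sample jobs and then resolve conflicts, in the manner of \cite{CVZ}. Fu et al.\ \cite{Fu} prove a lower bound for oblivious contention resolution in transversal matroids by hiding one feasible set among many. The instances of Section~\ref{sec:scenario} also hide a set, but from an algorithm that knows the fractional solution. For this they use the extremal set pairs of Bollob\'as \cite{Bol}.

\subsection{Organization of the paper}

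Sections~\ref{sec:model} and~\ref{sec:lp} contain the definitions. Part~\ref{part:upper} gives the reduction to a tree and proves Theorems~\ref{thm:main}, \ref{thm:two} and~\ref{thm:copies}. Part~\ref{part:lower}, which can be read independently, proves Theorems~\ref{thm:sqrt} and~\ref{thm:lower}.

\section{Model}\label{sec:model}

All input numbers are rational. A \emph{schedule} consists of finitely many pieces, each running a job on an eligible machine during a half-open subinterval of its window. Pieces that share a job or a machine are disjoint in time. Job $j$ is \emph{completed} if $\sum_it_{ij}/p_{ij}\ge1$, where $t_{ij}$ is its total time on machine $i$. A copy of a machine has the same eligible jobs and processing times as the original.

The \emph{options} of $j$ are the machines of $\Gamma(j)$ and the symbol $\bot$, which stands for being idle. Their \emph{speeds} are $\nu_{ij}=L_j/p_{ij}$ and $\nu_{\bot j}=0$. So $j$ is completed exactly when the integral of its speed over $K_j$ is at least $L_j$. We write $|X|$ for the length of a set of times, and $3I$ for the interval with the same center as $I$ and three times its length.

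\section{The StrongLP}\label{sec:lp}

This section recalls the relaxation and splits the progress of each job into a loss and a gain.

The release dates and due dates cut the time axis into \emph{elementary intervals}. The \LP\ has variables $z_j\in[0,1]$ and, for $i\in\Gamma(j)$, rates $y_{ij}(t)\ge0$ that are constant on elementary intervals and vanish outside $K_j$. It maximizes $\sum_jw_jz_j$ subject to
\[
 \sum_{i\in\Gamma(j)}\frac1{p_{ij}}\int y_{ij}=z_j,\qquad
 \sum_jy_{ij}(t)\le1,\qquad
 \sum_{i\in\Gamma(j)}y_{ij}(t)\le z_j .
\]
A schedule gives a solution in which $z$ indicates the completed jobs: stop each job when it is completed, drop the other jobs, and average over elementary intervals \cite[Lemma~3.1]{KK}. Until the end of Part~\ref{part:upper} we fix a solution of value $W$ and delete the jobs with $z_j=0$.

A \emph{plan} for $j$ gives a probability distribution on its options for every $t\in K_j$, constant on elementary intervals. Let $u_j$ be the plan with $u_{ij}=y_{ij}/z_j$ for $i\in\Gamma(j)$, and let $\tau_{ij}=\int_{K_j}u_{ij}$ be the time it spends on option $i$.

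\begin{definition}[Reference speed, loss and gain]
Let $\mathrm{med}_j$ be the largest number such that $u_j$ spends at least $L_j/2$ on options of speed at least $\mathrm{med}_j$. The \emph{reference speed} of $j$ is
\[
 a_j=\min\Bigl\{\mathrm{med}_j,\ \max\bigl\{1,\min_{i\in\Gamma(j)}\nu_{ij}\bigr\}\Bigr\}.
\]
Option $i$ has \emph{loss} $\ell_{ij}=(a_j-\nu_{ij})^+$ and \emph{gain} $g_{ij}=(\nu_{ij}-a_j)^+$. The loss of $j$ in a plan or a schedule is the integral over $K_j$ of the losses of the options it uses. Set $E_j=\sum_i\tau_{ij}\ell_{ij}$ and $G_j=\sum_i\tau_{ij}g_{ij}$, summing over all options.
\end{definition}

The first constraint of the \LP\ says that
\begin{equation}\label{eq:balance}
 a_jL_j+G_j-E_j=L_j .
\end{equation}
Three facts follow directly from the definition.
\begin{enumerate}[label=(F\arabic*),nosep]
\item The plan $u_j$ spends at least $L_j/2$ on options of loss zero.
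\item In a valid instance, every eligible machine has loss zero.
\item Under restricted assignment, either $a_j=L_j/p_j$ and $G_j=0$, or $a_j=0$ and $p_j<L_j/2$.
\end{enumerate}

\begin{lemma}[Boosts]\label{lem:boost}
If $G_j=0$, every schedule in which $j$ has loss at most $E_j$ completes $j$. If $G_j>0$, one can compute a distribution $\beta_j$ on $\Gamma(j)$ and, for each machine $i$ in its support, a duration $q_{ij}\le\frac23L_j$ with
\[
 \beta_j(i)\,q_{ij}\le4\tau_{ij}\qquad\text{and}\qquad \ell_{ij}=0,
\]
such that $j$ is completed whenever it has loss at most $E_j/4$ and runs on one such machine $i$ for time $q_{ij}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:balance}. Let $G_j>0$. Put $G'=G_j/4$ if $a_j\ge1$, and $G'=G_j$ otherwise. Gain $G'$ and loss $E_j/4$ complete $j$ by \eqref{eq:balance}; for $a_j\ge1$ this uses $G_j\le E_j$.

Let $F$ be the set of machines with $g_{ij}\ge3G'/(2L_j)$. If $a_j\ge1$, the other machines contribute at most $\frac38G_j$ to $G_j$. If $a_j<1$, then $a_j=\mathrm{med}_j$, so $u_j$ has positive gain for time at most $L_j/2$, and they contribute at most $\frac34G_j$. Hence $\sum_{i\in F}\tau_{ij}g_{ij}\ge G'/4$. Choose $\beta_j(i)$ proportional to $\tau_{ij}g_{ij}$ on $F$, and $q_{ij}=G'/g_{ij}$.
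\end{proof}

We call this run on machine $i$ the \emph{boost} of $j$.

\part{Upper bounds}\label{part:upper}

\section{Reducing the loss}

Passing to a tree will multiply the loss of each job by a constant. This section makes room for that by first dividing the loss by a constant, at the price of overloading the machines by a constant.

We use the Hardy--Littlewood inequality on the line. If $\psi\ge0$ is integrable, then the union of the open intervals on which the average of $\psi$ exceeds $\theta$ has length at most $\frac2\theta\int\psi$. (Any finite family of intervals has a subfamily with the same union that covers no point three times.)

\begin{lemma}[Shrinking the loss]\label{lem:shrink}
For every rational $\theta\in(0,1)$ one can compute plans $u'_j$ of loss at most $\theta E_j$ such that $\sum_jz_ju'_{ij}(t)\le6/\theta$ for every machine $i$ and every time $t$.
\end{lemma}

\begin{proof}
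The conditions form a linear program of polynomial size. By duality, it is feasible if
\begin{equation}\label{eq:dual}
 \sum_jz_j\int_{K_j}\varphi_j\ \le\ \frac6\theta\sum_i\int f_i+\theta\sum_jz_j\lambda_jE_j,
 \qquad \varphi_j(t)=\min_i\bigl(f_i(t)+\lambda_j\ell_{ij}\bigr),
\end{equation}
for all $\lambda_j\ge0$ and all step functions $f_i\ge0$ of bounded support. The minimum is over the options of $j$, and $f_\bot=0$.

\step{Expanding a set.} For a finite union $T$ of bounded intervals, let $T^*$ be the union of the open intervals $I$ with $|I\cap T|>\theta|I|$. Then $|T^*|\le2|T|/\theta$, and $T^*$ contains the interior of $T$. If $T$ lies in a bounded interval $K$, then
\begin{equation}\label{eq:expand}
 \operatorname{int}K\subseteq T^*\qquad\text{or}\qquad|K\cap T^*|\ge|T|/\theta .
\end{equation}
Indeed, if the first alternative fails, every component $J$ of $T^*\cap\operatorname{int}K$ has an endpoint outside $T^*$. So $|J\cap T|\le\theta|J|$, for otherwise a slightly longer interval would put this endpoint into $T^*$. Summing over $J$ gives the second alternative.

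Define $f^*_i\ge0$ by $\{f_i^*>h\}=\{f_i>h\}^*$ for all $h\ge0$. Then $\int f_i^*\le\frac2\theta\int f_i$.

\step{One job.} Let $\omega_j$ be the measure with density $u_{ij}(t)$ on pairs $(i,t)$ of an option and a time in $K_j$. For $h\ge0$ let $T_h=\{t\in K_j:\varphi_j(t)>h\}$. Every $t\in T_h^*$ and every option $i$ satisfy $f_i^*(t)+\lambda_j\ell_{ij}>h$. This is clear if $\lambda_j\ell_{ij}>h$, and otherwise it follows from $T_h\subseteq\{f_i>h-\lambda_j\ell_{ij}\}$.

Apply \eqref{eq:expand} to $T_h$ and $K_j$. In the first case, (F1) gives $\omega_j\{f_i^*(t)>h\}\ge L_j/2\ge|T_h|/2$. In the second, $\omega_j\{f_i^*(t)+\lambda_j\ell_{ij}>h\}\ge|T_h|/\theta$. So in both cases
\[
 |T_h|\ \le\ 2\,\omega_j\{f_i^*(t)>h\}+\theta\,\omega_j\{f_i^*(t)+\lambda_j\ell_{ij}>h\}.
\]
Integrating over $h$ gives $\int_{K_j}\varphi_j\le3\sum_i\int_{K_j}f_i^*u_{ij}+\theta\lambda_jE_j$. Multiply by $z_j$ and sum over $j$. Since $\sum_jz_ju_{ij}\le1$, this yields \eqref{eq:dual}.
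\end{proof}

\section{From windows to a tree}\label{sec:tree}

This section defines the problem on a tree, shows that solving it suffices, and recalls how to decompose a tree into logarithmically many levels.

\subsection{Tree instances}

We use the standard pair of shifted dyadic grids, consisting of the intervals $2^k[l,l+1)$ and of the intervals $2^k\bigl([l,l+1)+(-1)^k/3\bigr)$, for $k,l\in\mathbb Z$. Each grid is laminar. If $3L_j<2^k\le6L_j$, the endpoints of all these intervals of length $2^k$ are more than $L_j$ apart. Hence $K_j$ lies in an interval $I_j$ of one of the grids with $|I_j|\le6L_j$. This splits the jobs into two \emph{classes}, which we treat separately.

The \emph{tree} of a class has as nodes the intervals $I_j$ of its jobs and the root $\mathbb R$, ordered by inclusion. It has at most $n+1$ nodes. Let $v(t)$ be the smallest node that contains the time $t$.

\begin{definition}[Tree instance]
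A \emph{tree instance of load $\kappa$} on a rooted tree consists of the following.
\begin{enumerate}[label=\arabic*.,nosep]
\item For each job $j$, a connected and possibly empty set $T_j$ of nodes, at which $j$ is \emph{present}. Its highest node is $\tp(j)$.
\item For each $v\in T_j$, a set $\Gamma_j(v)\subseteq\Gamma(j)$. These sets can only grow from a node to its children.
\item For each $v\in T_j$, a distribution $\pi_j^v$ on $\Gamma_j(v)$, such that $\sum_{j:\,v\in T_j}z_j\pi^v_j(i)\le\kappa$ for all $v$ and $i$.
\end{enumerate}
The instance is \emph{uniform} if always $\Gamma_j(v)=\Gamma(j)$. A \emph{placement} of a set $S$ of jobs gives, at each node $v$, an injective map $\mu_v$ from the jobs of $S$ present at $v$ to machines, with $\mu_v(j)\in\Gamma_j(v)$.
\end{definition}

\begin{lemma}[Reduction to a tree]\label{lem:tree}
For an absolute integer constant $\kappa$, one can compute a tree instance of load $\kappa$ on the tree of a class with the following property. If $j$ runs on a machine of $\Gamma_j(v(t))$ at every time $t\in K_j$ with $v(t)\in T_j$, then its loss is at most $E_j/4$. Jobs with $a_j=0$ have $T_j=\varnothing$. If the given instance is valid, the tree instance is uniform.
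\end{lemma}

\begin{proof}
Take the plans $u'_j$ of Lemma~\ref{lem:shrink} with $\theta=1/288$. Let $I\subseteq I_j$ be a node that meets $K_j$, and put $X=3I\cap K_j$. Then $|X|\ge\min\{|I|,L_j\}\ge|I|/6$. Let $h_j(I)$ be the least $h\ge0$ such that $u'_j$ spends at least half of $X$ on options of loss at most $h$. Let $\hat h_j(I)$ be the maximum of $h_j(I')$ over the nodes $I'$ with $I\subseteq I'\subseteq I_j$.

Job $j$ is present at such a node $I$ if $\hat h_j(I)<a_j$, and then $\Gamma_j(I)=\{i\in\Gamma(j):\ell_{ij}\le\hat h_j(I)\}$. Since $\hat h_j$ grows downward, $T_j$ is connected and the sets $\Gamma_j(I)$ grow. Uniformity for valid instances is (F2).

\step{Load.} Let $\pi_j^I(i)$ be proportional to $\int_Xu'_{ij}$ on the options with $\ell_{ij}\le h_j(I)$. These options are machines of $\Gamma_j(I)$, because $\ell_{\bot j}=a_j$. They receive time at least $|I|/12$, so
\[
 \sum_jz_j\pi^I_j(i)\ \le\ \frac{12}{|I|}\int_{3I}\sum_jz_ju'_{ij}\ \le\ \frac{216}\theta\ =:\ \kappa .
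\]

\step{Loss.} The loss of $j$ at time $t\in K_j$ is at most $\hat h_j(v(t))$. For $v(t)\notin T_j$ this holds because no option has loss above $a_j$. Fix $h\ge0$, and let $\psi_h(t)$ be the probability that $u_j'$ uses an option of loss above $h$ at time $t$, with $\psi_h=0$ outside $K_j$. If $\hat h_j(v(t))>h$, then $t$ lies in a node $I$ with $h_j(I)>h$, and the average of $\psi_h$ on $3I$ exceeds $1/36$. These times $t$ therefore have total length at most $72\int\psi_h$. Integrating over $h$ bounds the loss by $72\theta E_j=E_j/4$.
\end{proof}

\subsection{Schemes}

\begin{definition}[Scheme]
Let $c\le1/360$, and let the \emph{sample} $R$ contain each job $j$ independently with probability $cz_j$. A \emph{$c$-scheme} is a randomized polynomial-time algorithm that finds a set $S\subseteq R$ and a placement of $S$ such that, for every job $j$ and conditioned on $j\in R$,
\begin{enumerate}[label=(S\arabic*),nosep]
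\item $j\notin S$ with probability at most $1/10$;
\item for each node $v$ and machine $i$, some job $h\ne j$ has $\mu_v(h)=i$ with probability at most $1/10$.
\end{enumerate}
\end{definition}

\begin{lemma}[From a scheme to a schedule]\label{lem:scheme}
A $c$-scheme for the tree instances of Lemma~\ref{lem:tree} yields a schedule of expected weight at least $cW/4$. A job $j$ uses only its machines $\mu_v(j)$ and, if $G_j>0$, one more machine.
\end{lemma}

\begin{proof}
Take a class with $\sum w_jz_j\ge W/2$ and run the scheme. At time $t\in K_j$, reserve machine $\mu_{v(t)}(j)$ for each $j\in S$ that is present at $v(t)$. Independently, each job with $G_j>0$ draws a machine $b_j$ from $\beta_j$.

Go through the jobs of $S$ with $G_j>0$ by nondecreasing $L_j$. Call a time of $K_j$ \emph{blocked} if $b_j$ is then reserved for another job or used by an earlier boost. If the blocked times have length at most $L_j/3$, run the boost of $j$ on $b_j$ at other times of $K_j$. Otherwise drop $j$. Outside its boost, a job runs on its reserved machine. A boost does not increase the loss, so every job of $S$ that is not dropped is completed, by Lemmas~\ref{lem:boost} and~\ref{lem:tree}.

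Condition on $j\in R$ and $b_j=i$. By (S2), reservations block expected time at most $L_j/10$. An earlier boost that meets $K_j$ belongs to a job $h$ with $K_h\subseteq3K_j$. These boosts block expected time at most
\[
 \sum_{h:\,K_h\subseteq3K_j}cz_h\beta_h(i)q_{ih}\ \le\ 4c\sum_{h:\,K_h\subseteq3K_j}z_h\tau_{ih}\ \le\ 12cL_j .
\]
By Markov's inequality, $j$ is dropped with probability at most $3/10+36c\le4/10$. With (S1), each sampled job is completed with probability at least $1/2$.
\end{proof}

\subsection{A balanced decomposition}

The following procedure is the usual way to balance a tree decomposition \cite{Bod}. Initially the whole tree is one \emph{part}. From each part we remove a node $v$, call this part $C_v$, and continue with the components of $C_v-v$. The \emph{boundary} of a part is the set of its neighbors outside it.

If the boundary has at most two nodes, we remove a centroid, which halves the size. If it has three, we remove the median of their three neighbors in the part, and each new part has at most two boundary nodes. So every boundary has at most three nodes, and every node lies in at most
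\[
 H=2\lceil\log(n+1)\rceil+2
\]
parts. Write $w\preceq v$ if $v\in C_w$. This order defines the \emph{decomposition tree}, which has at most $H$ levels. The \emph{home} $o(j)$ of a job with $T_j\ne\varnothing$ is the first node of $T_j$ to be removed. Since $T_j$ is connected, $o(j)\preceq v$ for all $v\in T_j$.

\section{Arbitrary processing times}

This section gives a scheme for all tree instances. A job cannot simply keep the machine it gets at its home, since that machine may be forbidden higher up. It therefore asks for a machine up to $H$ times. Each request displaces other jobs along a path, as in cuckoo hashing \cite{PR}.

\begin{lemma}[Displacement scheme]\label{lem:general}
Every tree instance of load $\kappa$ has a $c$-scheme with $c=1/(360\kappa H)$.
\end{lemma}

\begin{proof}
Each sampled job $j$ draws a \emph{target} $\xi_j^v$ from $\pi_j^v$ for every $v\in T_j$, all independently. We define maps $\mu_v$ in the order of removal. Every value $\mu_v(j)$ will be a target $\xi_j^w$ with $w\preceq v$.

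\step{The map at $v$.} Let $v^-$ be the parent of the highest node of $C_v$, if there is one. It is an ancestor of $v$, and $v^-\prec v$. A sampled job present at $v$ is \emph{new} if $\tp(j)\in C_v$. Otherwise it is present at $v^-$, and we call it \emph{old} if $\mu_{v^-}$ places it. Old jobs start on their machines under $\mu_{v^-}$, which are allowed at $v$ as well.

The \emph{trail} of a new job $j$ is the sequence $h_0=j,h_1,\dots$, where $h_{l+1}$ is the old job that starts on $\xi^v_{h_l}$, as long as there is one. Job $j$ \emph{fails} if some job of its trail shares its target at $v$ with another sampled job present at $v$. If a trail repeats a job, or if two trails merge, then two distinct jobs before that point have the same target. So the trails of the new jobs that do not fail are disjoint paths. Move all jobs on these trails to their targets, and leave the other old jobs where they are. The resulting map $\mu_v$ is injective.

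Let $S$ consist of the sampled jobs that never fail. By induction, each of them is placed at all nodes of $T_j$. So the restriction of the maps to $S$ is a placement.

\step{Probabilities.} For a fixed machine $i$, the expected number of sampled jobs with a target $\xi^w_h=i$ for some $w\preceq v$ is at most $c\kappa H=1/360$. This gives (S2).

Suppose that $j$ fails at $v$. Let $h_k$ be the first job of its trail that shares its target, say with $h'$. Then $h_0,\dots,h_k,h'$ are distinct. Each $h_{l+1}$ has a target $\xi^w_{h_{l+1}}=\xi^v_{h_l}$ with $w\preceq v$, and $\xi^v_{h'}=\xi^v_{h_k}$. Distinct jobs are independent. So, given $j\in R$, the expected number of such sequences is at most $\sum_{k\ge0}(c\kappa H)^kc\kappa\le2c\kappa$. A job is new at no more than $H$ nodes, so it fails with probability at most $2c\kappa H<1/10$.
\end{proof}

Theorem~\ref{thm:main}(a) follows from Lemmas~\ref{lem:scheme} and~\ref{lem:general}.

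\section{Valid instances}

For uniform tree instances we can sample more jobs than any fixed assignment could accommodate. Each job tries once to move to a fresh machine, and stays where it is if that machine is taken.

\begin{lemma}[Scheme with one move]\label{lem:uniform}
Every uniform tree instance of constant load has a $c$-scheme with $c=\Omega(\log H/H)$.
\end{lemma}

\begin{proof}
\emph{A shallow tree.} Let $T'_j=\{v\succeq o(j):C_v\cap T_j\ne\varnothing\}$. This set contains $T_j$ and is connected in the decomposition tree. If $v\in T'_j$, then $T_j$ contains $v$ or a boundary node of $C_v$, and we use the distribution of $j$ at that node as its distribution at $v$. This gives a uniform instance of load $4\kappa$ on the decomposition tree, and a scheme for it restricts to a scheme for the given instance. So we may assume that the tree has at most $H$ levels and that the load is $4\kappa$.

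\step{The algorithm.} Set
\[
 B=\max\{10^5,\lceil\sqrt H\rceil\},\qquad\beta=\frac{\lfloor\ln B\rfloor}{2B},\qquad c=\frac{\beta}{4\kappa B}.
\]
A node of depth $d$ has \emph{phase} $\lfloor d/B\rfloor<B$, and a job has the phase of its top node. Nodes of depth $B,2B,\dots$ are \emph{checkpoints}. Sampled jobs draw independent targets $\xi_j^v$ from $\pi_j^v$. The \emph{entry} of $j$ is $e_j=\xi_j^{\tp(j)}$.

We go down the tree. At node $v$, the jobs that are placed at the parent and present at $v$ keep their machines. If $v$ is a checkpoint, those of the preceding phase then move, one at a time, to their targets $\xi^v_j$, unless another job holds that machine. Finally, each sampled job with top $v$ is placed on its entry if that machine is free, and is rejected otherwise.

\step{Analysis.} Fix a node $v$ and consider the path from the root to $v$. A job with its top on this path has at most one checkpoint on it at which it may move; call its target there $f_h$. For each machine $i$, the expected number of sampled jobs $h$ with $f_h=i$ is at most $4\kappa cB=\beta$. The same bound holds for the jobs of any one phase with $e_h=i$.

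Condition on $j\in R$ and on all targets of $j$. Fix a machine $i$, and suppose that a job $h_1\ne j$ holds $i$ at $v$ at some moment after the moves. Then $f_{h_1}=i$, or $e_{h_1}=i$ and $h_1$ has the phase of $v$, or $e_{h_1}=i$ and $h_1$ belongs to an earlier phase and could not move. In the last case another job $h_2$ held $f_{h_1}$ at the checkpoint of $h_1$. The same three alternatives apply to $h_2$, with $f_{h_1}$ in place of $i$ and the phase of $h_1$ in place of that of $v$.

Continuing, we obtain jobs $h_1,\dots,h_r$, $r\ge0$, of strictly decreasing phases, with $e_{h_1}=i$ and $e_{h_{l+1}}=f_{h_l}$, followed by a job $h'$ for which one of the first two alternatives holds. These jobs are distinct, since $h'\ne h_r$ and the phase of $h'$ is at most that of $h_r$. The expected number of such sequences that avoid $j$ is at most
\[
 \sum_r\binom Br\beta^r\cdot2\beta\ =\ 2\beta(1+\beta)^B\ \le\ 2\beta\sqrt B .
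\]
If the sequence contains $j$, then $j$ is not its first job. So some other sampled job $h$ has $f_h\in\{e_j,f_j\}$, which has probability at most $2\beta$. The total is at most $4\beta\sqrt B\le2\ln B/\sqrt B\le1/10$. This proves (S2). Taking $v=\tp(j)$ and $i=e_j$ proves (S1).
\end{proof}

Theorem~\ref{thm:main}(b) follows from Lemmas~\ref{lem:tree}, \ref{lem:scheme} and~\ref{lem:uniform}.

\section{Bounded migration and machine copies}

In this section each job gets one machine for its whole subtree. This proves Theorems~\ref{thm:two} and~\ref{thm:copies}.

\begin{lemma}[Fixed assignment]\label{lem:fixed}
In a uniform tree instance of constant integer load $\kappa$, one can compute distributions $x_j$ on $\Gamma(j)$ such that
\[
 \sum_{j:\,v\in T_j}z_jx_j(i)\ \le\ \Lambda=O(\min\{\log n,\sqrt m\})
\]
for all nodes $v$ and machines $i$. If $z_j=1$ for all $j$, each $x_j$ can be taken to be a single machine.
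\end{lemma}

\begin{proof}
\emph{The bound $\log n$.} Take $x_j=\pi_j^{o(j)}$. The jobs present at $v$ have at most $H$ different homes, so the sum is at most $\kappa H$. If all $z_j=1$, first replace the distributions at each node by an integral assignment with at most $\kappa$ jobs per machine, which exists by integrality of flows.

\step{The bound $\sqrt m$.} Replace $j$ by $\lceil nz_j\rceil$ clones and put $k=(\kappa+1)n$. If all $z_j=1$, use one clone per job and $k=\kappa$. The distributions at a node show that, for every set $M$ of machines, at most $k|M|$ of the clones present there have all their eligible machines in $M$.

We apply the Robin Hood rule \cite{AKPPW} along every path from the root. On entering a node, remove the clones that are no longer present, and then insert the new ones one by one. With $s=\lceil\sqrt m\rceil$, call a machine \emph{rich} while it holds at least $ks$ clones. There are at most $km$ clones at any moment, so at most $s$ machines are rich. A new clone goes to an eligible machine that is not rich, if possible. Otherwise it goes to the eligible machine that became rich most recently. The choice depends only on the path to the top of the job, so each clone gets one machine.

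Let $i$ be a rich machine, and consider the moment at which it last became rich. It then held $ks$ clones. Let $M$ be the set of machines rich at that moment. Every clone given to $i$ since then has all its eligible machines in $M$, so at most $ks$ such clones are present. Hence no machine ever holds more than $2ks$ clones. Let $x_j$ be the distribution of the machine of a uniformly random clone of $j$. The sum in the lemma is then at most $2(\kappa+1)s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $\Lambda\ge1$ and $c=1/(360\Lambda)$. Each sampled job with $T_j\ne\varnothing$ draws one machine from $x_j$. It is rejected if another sampled job present at $\tp(j)$ draws the same machine. If two subtrees meet, one contains the top of the other, so the remaining jobs form a placement. The probabilities in (S1) and (S2) are at most $c\Lambda$. By Lemma~\ref{lem:scheme}, we get expected weight $\Omega(W/\Lambda)$ with at most two machines per job. Under restricted assignment, (F3) shows that each job has $G_j=0$ or $T_j=\varnothing$, so it uses only one.
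\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copies}]
Compute a \LP\ solution with all $z_j=1$. The two classes get separate copies, and so do the two kinds of job in (F3).

\step{Jobs with $a_j>0$.} Lemma~\ref{lem:fixed} gives each job a machine, with at most $\Lambda$ jobs per machine at each node. Going down the tree, give each job a copy of its machine that no job treated earlier uses at $\tp(j)$. Then $\Lambda$ copies suffice, and the jobs are completed by Lemmas~\ref{lem:boost} and~\ref{lem:tree}.

\step{Jobs with $p_j<L_j/2$.} We round by size classes, in the spirit of \cite{ST}. The numbers $x_{ij}=\tau_{ij}/p_j$ form a fractional assignment, with $\sum_{j:I_j\subseteq I}p_jx_{ij}\le|I|$ for each machine $i$ and bounded node $I$. For each integer $k$, consider the jobs with $2^{k-1}<p_j\le2^k$. The nodes are laminar, so by integrality of flows these jobs can be assigned in such a way that, for all $i$ and $I$, machine $i$ gets at most $\lceil\sum x_{ij}\rceil$ of those with $I_j\subseteq I$, the sum being over the same jobs. Only classes with $2^k<2|I|$ contain such jobs. So their total processing time on $i$, over all classes, is at most $2|I|+4|I|$.

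Schedule the jobs by nondecreasing $|I_j|$ on $72$ copies. An earlier job $h$ that uses time in $K_j$ has $I_h\subseteq I_j$. On the copies of the machine of $j$, such jobs use at most $6|I_j|\le36L_j$ in total. So one copy is idle for at least $L_j/2>p_j$ of $K_j$, and $j$ runs there.
\end{proof}

\part{Lower bounds}\label{part:lower}

\section{A matching \texorpdfstring{$\Omega(\sqrt m)$}{square-root} lower bound}

The earlier lower bounds under restricted assignment use rigid jobs. The instance below uses slack, which lets a job skip a part of its window.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
\emph{The instance.} The machines are $a_1,\dots,a_k$ and $b_1,\dots,b_{k^2}$. Take the complete ordered $k$-ary tree with depths $0,\dots,k^2$. Give every node a \emph{slot} on the time axis. The slots are adjacent and appear in preorder, and the node that is $l$-th in postorder has a slot of length $4^l$.

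Every node $v$ of depth $d\ge1$ has a job of weight $k^{-d}$, eligible on $a_1,\dots,a_k$ and $b_d$. This job \emph{requires} the slot of the parent of $v$ and all slots in the subtree of $v$. Its processing time is their total length, and its window is the smallest interval that contains them. The other slots in the window belong to the subtrees of the left siblings of $v$. They precede all required slots in postorder, so their total length is less than a third of the length of any required slot.

\step{With migration.} The slot of $v$ is required by the jobs of the at most $k$ children of $v$ and by the jobs on the path from the root to $v$. During this slot, run the former on $a_1,\dots,a_k$, and each of the latter on the machine $b_d$ of its depth. All jobs are completed. Each depth has total weight one, so $\OPT=k^2$.

\step{Without migration.} A job completed on one machine occupies more than two thirds of each slot it requires. So two jobs completed on the same machine require no common slot. Siblings require the slot of their parent, so $b_d$ completes weight at most $1/k$. The jobs completed on $a_l$ have disjoint subtrees. The weight of a job is the fraction of the leaves that lie in its subtree, so $a_l$ completes weight at most one. One copy of all machines thus completes weight at most $2k$, which gives both claims.
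\end{proof}

\section{The scenario instance}\label{sec:scenario}

This section gives one construction from which both parts of Theorem~\ref{thm:lower} follow.

Let $G$ be a $\Delta$-regular multigraph on a set $V$, with loops allowed. Its adjacency matrix is symmetric and is a sum of $\Delta$ permutation matrices, of permutations $\rho_1,\dots,\rho_\Delta$. A set $I\subseteq V$ is \emph{independent} if $\rho_l(I)\cap I=\varnothing$ for all $l$. Let $\alpha$ be the largest value of $|I|/|V|$ for an independent set.

\begin{theorem}[Encoding a graph]\label{thm:encode}
Let $D\ge\Delta$ be a power of two that exceeds an absolute constant. In time $|V|^{O(1)}2^{D^{O(1)}}$ one can construct a restricted-assignment instance with at most $|V|\,2^{O(D\log^3D)}$ rigid jobs and laminar windows such that
\[
 \OPTLP\ge\frac D4\qquad\text{and}\qquad\frac{\alpha D}2\ \le\ \OPT\ \le\ \alpha D+O(\Delta\log D).
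\]
\end{theorem}

\subsection{Parameters and directions}

Set
\[
 \gamma=\frac1{2D},\quad\eta=\frac1{2D^2},\quad k=\log\frac1\eta,\quad P=D^6,\quad r=7\log D,\quad N=D^{k+10},\quad Q=2N^{2r}.
\]
Then $Q$ is a power of two and $\log Q=O(\log^3D)$. Let $X=[N]^{2r}$, $Z=[N]^r$ and $Y_t=Z^t$. Identify $X$ and $Z$ with disjoint subsets of the field $\mathbb F_Q$, and fix a set $Z_0\subset Z$ of size $\gamma|Z|$.

A \emph{direction} is a pair $(l,s)\in[\Delta]\times[P]$. There are at most $D^7\le\binom{2r}r$ directions, so we can give them distinct $r$-element sets $A_{ls}\subset[2r]$. Write $x_{ls}\in Z$ for the restriction of $x\in X$ to $A_{ls}$. A \emph{subcube of direction $(l,s)$} is obtained from $X$ by fixing the coordinates outside $A_{ls}$. On such a subcube, $x\mapsto x_{ls}$ is a bijection onto $Z$, whereas the restriction for any other direction takes at most $|Z|/N$ values.

\begin{lemma}[Mixing]\label{lem:mix}
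For each $t\in[D]$ and $l\in[\Delta]$, one can find in time $2^{D^{O(1)}}$ permutations $\sigma_{l1},\dots,\sigma_{lP}$ of $Y_t=Z\times Y_{t-1}$ such that every $f:Y_t\to[0,1]$ with mean $\bar f$ satisfies
\[
 \mathop{\E}_{(x,y)\in X\times Y_{t-1}}\Bigl|\frac1P\sum_sf\bigl(\sigma_{ls}(x_{ls},y)\bigr)-\bar f\Bigr|\ \le\ \eta .
\]
\end{lemma}

\begin{proof}
Identify $Y_t$ with a cyclic group, and let the $\sigma_{ls}$ be independent uniform shifts. With respect to the uniform probability measures, the maps $f\mapsto f(\sigma_{ls}(x_{ls},y))-\bar f$ are independent linear operators from $L^2(Y_t)$ to $L^2(X\times Y_{t-1})$, of mean zero and norm at most one.

The matrix Hoeffding inequality \cite[Theorem~1.3]{Tropp} states that the sum of $P$ independent symmetric $d\times d$ matrices, of mean zero and norm at most one, has largest eigenvalue at least $\eta P$ with probability at most $d\exp(-\eta^2P/8)$. Apply it to the symmetric dilations of our operators, for which $d\le Q^D$. The bound is $Q^D\exp(-D^2/32)<1$. So for some shifts the average operator has norm at most $\eta$, which implies the claim. We find them by testing all $|Y_t|^P$ choices.
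\end{proof}

\subsection{The construction}

We describe a random process that releases jobs in $D$ rounds. A \emph{bundle} after round $t$ is a set of machines identified with $V\times Y_t$. The first coordinate of a machine is its \emph{type}, which never changes. Initially there are $Q^D$ disjoint bundles of $|V|$ machines each. Some machines will be marked as \emph{spent}; initially none is.

In round $t$, the current bundles are divided into groups of $Q$, each indexed by $\mathbb F_Q$. Each group is treated as follows, with the same random choices in all groups.
\begin{enumerate}[label=\arabic*.]
\item \emph{Roles.} Choose a uniformly random affine permutation $\phi$ of $\mathbb F_Q$. The machines of the bundles $\phi(x)$, $x\in X$, are the \emph{entries}, and are indexed by $V\times X\times Y_{t-1}$. The machines of the bundles $\phi(z)$, $z\in Z$, are the \emph{exits}, and are indexed by $V\times Y_t$. Exits in the bundles $\phi(z)$ with $z\in Z_0$ are \emph{void}.
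\item \emph{Jobs.} Each entry $u=(v,x,y)$ that is not spent releases one job. The job is eligible on $u$ and on those of the exits
\[
 e_{ls}(u)=\bigl(\rho_l(v),\ \sigma_{ls}(x_{ls},y)\bigr),\qquad(l,s)\in[\Delta]\times[P],
\]
that are not void. Here $\sigma_{ls}$ is given by Lemma~\ref{lem:mix} for round $t$.
\item \emph{Survivors.} Choose a uniformly random direction $(l,s)$ and a uniformly random subcube $F$ of that direction. The entries in $V\times F\times Y_{t-1}$ form the \emph{new bundle}, where $F$ is identified with $Z$. All other machines of the group are \emph{retired} and take no part in later rounds. For $u$ in the new bundle, $e(u)=e_{ls}(u)$ is \emph{the exit} of $u$ and of its job. If it is void, $u$ is spent from now on.
\end{enumerate}

The map $e$ is a bijection from the new bundle $U$ onto the exits of the group. For each type, a fraction $\gamma$ of the machines of $U$ have a void exit. By induction, at most a fraction $t\gamma\le1/2$ of the machines of each type in a bundle are spent after round $t$. The \emph{hubs} of $U$ are the machines $e_{l's'}(u)$ with $u\in U$ and $(l',s')\ne(l,s)$. By the property of subcubes, $U$ has at most $D^7|U|/N$ hubs.

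\paragraph{The instance.} The outcomes of the random choices form a tree, with two levels per round. Give its leaves consecutive unit intervals, from left to right. Each job of Step~2 belongs to the node reached after Step~1. It is rigid, and its window is the union of the intervals of the leaves below that node. Its weight is the probability of the node divided by the number of entries, in all groups, of its round. A round has at most $Q^3$ outcomes and a node has at most $|V|Q^D$ jobs, which gives the size and the time in Theorem~\ref{thm:encode}.

A set $S$ of jobs can be completed exactly when, on every root-to-leaf path, its jobs can be matched to distinct eligible machines. Its weight is
\begin{equation}\label{eq:weight}
 w(S)=\sum_{t=1}^D\E[c_t],
\end{equation}
where $c_t$ is the fraction of the entries of round $t$ that release a job of $S$.

\begin{lemma}[Good solutions]\label{lem:good}
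$\OPTLP\ge D/4$ and $\OPT\ge\alpha D/2$.
\end{lemma}

\begin{proof}
Fix a root-to-leaf path. Assign each job to its exit if it has one that is not void, and to its entry otherwise. A machine receives at most one job as an exit, because it is then retired. It receives at most one job as an entry, because it is then spent or retired. Running every job at rate $1/2$ on its machine, and averaging over elementary intervals, gives a \LP\ solution with all $z_j=1/2$. By \eqref{eq:weight}, its value is at least $D/4$.

Now take only the jobs whose entries have their type in a largest independent set $I$. Their exits have types outside $I$, so the same assignment is a matching on every path. These jobs have weight at least $\alpha D/2$.
\end{proof}

\subsection{Blocked machines}

For the rest of the section, fix a set $S$ of jobs that can be completed. Consider a path of the process up to the end of round $t$. A \emph{chain} from a machine $u$ is a nonempty sequence of jobs of $S$ with three properties: the first job has entry $u$, the exit of each job is the entry of the next, and the exit of the last job is void. Since exits are retired, the rounds of the jobs strictly decrease along a chain. A chain is \emph{short} if it has at most $k$ jobs.

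A chain forces one of its jobs onto $u$, unless a hub is used. The next lemma says that hubs are too few to matter.

\begin{lemma}[Few double chains]\label{lem:hall}
In every bundle $U$, at most $\eta|U|$ machines start two or more short chains.
\end{lemma}

\begin{proof}
Let $\lambda$ be the number of short chains from $U$. Let $U_1\subseteq U$ be the set of their starting machines, and $C$ the set of their jobs. Every machine is the exit of at most one job, and no machine of $U$ has been an exit. So each of these chains is determined by its last job. Hence $\lambda$ jobs of $C$ have a void exit, and the other $|C|-\lambda$ have distinct exits that are not void.

Every machine eligible for a job of $C$ lies in $U_1$, is one of these $|C|-\lambda$ exits, or is a hub. Let $h$ be the number of hubs that occur. Since $C$ can be matched, $|C|\le|U_1|+|C|-\lambda+h$. So at most $\lambda-|U_1|\le h$ machines start two short chains.

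To bound $h$, fix rounds $t_1>\dots>t_i$ with $i\le k$, and consider the chains from $U$ whose first $i$ jobs belong to these rounds. We claim that the entries of their $i$-th jobs lie in bundles created in round $t_i$ of total size at most $|U|$. This follows by induction on $i$, from two facts. Every bundle is a union of bundles created in any given earlier round. The exits of a new bundle form a union of bundles of the preceding round, of the same total size. So these $i$-th jobs see at most $D^7|U|/N$ hubs. There are at most $D^k$ choices of $(t_1,\dots,t_i)$, and hence $h\le D^{k+7}|U|/N\le\eta|U|$.
\end{proof}

For a machine $u$ in a bundle after round $t$, let $g_t(u)=2^{-i}$ if its shortest chain has $i\le k$ jobs, and $g_t(u)=0$ if it starts no short chain. For a void exit $e$ of round $t$, we read $g_{t-1}(e)$ as $1$. Let $u$ lie in a new bundle of round $t$. Put $\chi(u)=1$ if $u$ releases a job of $S$ in this round, and $b(u)=1$ if it starts two short chains after this round; both are zero otherwise. Then
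\begin{equation}\label{eq:rec}
 g_t(u)\ \ge\ g_{t-1}(u)+\tfrac12\chi(u)\,g_{t-1}(e(u))-\eta-b(u).
\end{equation}
Indeed, this is clear if $\chi(u)g_{t-1}(e(u))\le2^{-k}=\eta$. Otherwise the new job starts a short chain, so $g_t(u)\ge\frac12g_{t-1}(e(u))$. Then either $g_{t-1}(u)=0$, or $b(u)=1$ and the right side is negative.

\subsection{The growth of a potential}

Let $g_t(U,v)$ be the mean of $g_t$ over the machines of type $v$ in the bundle $U$. Let $\Phi_t$ be the mean of $\ln(\gamma+g_t(U,v))$ over all types $v$ and all bundles $U$ after round $t$.

\begin{lemma}[One round]\label{lem:drift}
$\displaystyle\E[\Phi_t]\ \ge\ \E[\Phi_{t-1}]+\frac{\E[c_t]-\alpha}{8\Delta}-\frac4D$.
\end{lemma}

\begin{proof}
Condition on the first $t-1$ rounds and fix a group. Let $p(v)$ be the mean of $g_{t-1}(U,v)$ over its $Q$ bundles, and put $q(v)=\gamma+p(v)$. Let $c(v)$ be the fraction of its entries of type $v$ that release a job of $S$. This number depends on $\phi$, but not on $(l,s,F)$.

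\step{Step 1: the roles are fair.} Let $p_F(v)$ and $p_Z(v)$ be the means of $g_{t-1}(U,v)$ over the bundles in $\phi(F)$ and in $\phi(Z\setminus Z_0)$. The map $\phi$ sends any two distinct points to a uniformly random pair of distinct points. So both means have expectation $p(v)$ and variance at most $1/|Z|\le\eta^2$. Therefore
\begin{equation}\label{eq:fair}
 \E|p_F(v)-p(v)|\le\eta,\qquad\E|p_Z(v)-p(v)|\le\eta .
\end{equation}
The mean of $g_{t-1}$ over the exits of type $v$ is $M(v)=\gamma+(1-\gamma)p_Z(v)$. Note that $\gamma+(1-\gamma)p(v)$ lies between $q(v)/2$ and $q(v)$.

\step{Step 2: local maxima.} Let $I$ be the set of types $v$ with $q(v)>q(\rho_l(v))$ for all $l$. Since adjacency is symmetric, $I$ is independent, so $|I|\le\alpha|V|$. For $v\notin I$ fix $l(v)$ such that $v'=\rho_{l(v)}(v)$ has $q(v')\ge q(v)$.

\step{Step 3: the gain of a type.} Let $\delta(v)$ be the mean of $\chi(u)g_{t-1}(e(u))$ over the machines $u$ of type $v$ in the new bundle. Let $v\notin I$, and condition on $l=l(v)$. Since $e$ is a bijection, $\delta(v)\le M(v')$. The subcubes of each direction partition $X$ into equal parts. So, given $\phi$, Lemma~\ref{lem:mix} shows that the expectation of $\delta(v)$ over $s$ and $F$ is at least $c(v)M(v')-\eta$. With \eqref{eq:fair} we obtain
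\[
 \E\bigl[\delta(v)\mid l=l(v)\bigr]\ge\tfrac12\E[c(v)]\,q(v')-2\eta,\qquad
 \E\bigl[(\delta(v)-q(v'))^+\mid l=l(v)\bigr]\le\eta .
\]
Define $\theta(v)=\min\{\delta(v)/q(v'),1\}$ if $v\notin I$ and $l=l(v)$, and $\theta(v)=0$ otherwise. Then always $\delta(v)\ge\theta(v)q(v)$. Since $q(v')\ge\gamma$ and $\eta/\gamma=1/D$,
\begin{equation}\label{eq:theta}
 \E[\theta(v)]\ \ge\ \frac{\E[c(v)]}{2\Delta}-\frac3D\qquad(v\notin I).
\end{equation}

\step{Step 4: the new bundle.} Let $U'$ be the new bundle, and let $b(v)$ be the mean of $b$ over its machines of type $v$. By \eqref{eq:rec},
\[
 g_t(U',v)\ \ge\ p(v)+\tfrac12\theta(v)q(v)-\bigl(|p_F(v)-p(v)|+\eta+b(v)\bigr).
\]
The function $\ln(\gamma+x)$ is increasing and $(1/\gamma)$-Lipschitz for $x\ge0$, and $\ln(1+\theta/2)\ge\theta/4$ on $[0,1]$. Hence
\[
 \ln\bigl(\gamma+g_t(U',v)\bigr)\ \ge\ \ln q(v)+\frac{\theta(v)}4-\frac{|p_F(v)-p(v)|+\eta+b(v)}\gamma .
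\]
Take expectations and average over $v$. The last term contributes at most $3/D$, by \eqref{eq:fair} and Lemma~\ref{lem:hall}. By \eqref{eq:theta} and Step~2, the middle term contributes at least $(\bar c-\alpha)/(8\Delta)-1/D$, where $\bar c$ is the mean of $\E[c(v)]$ over $V$. By concavity, $\ln q(v)$ is at least the mean of $\ln(\gamma+g_{t-1}(U,v))$ over the bundles of the group. Averaging over the groups and over the first $t-1$ rounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:encode}]
We have $\Phi_0=\ln\gamma$ and $\Phi_D\le\ln(1+\gamma)$. Summing Lemma~\ref{lem:drift} over the rounds and using \eqref{eq:weight} gives
\[
 w(S)\ \le\ \alpha D+8\Delta\bigl(\ln(2D+1)+4\bigr).
\]
The other two inequalities are Lemma~\ref{lem:good}.
\end{proof}

\section{Proof of the integrality gap and of the hardness}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
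Let $G$ be a single vertex with a loop, so that $\Delta=1$ and $\alpha=0$. Theorem~\ref{thm:encode} gives $\OPTLP/\OPT=\Omega(D/\log D)$. For a suitable $D=\Theta(\log n/(\log\log n)^3)$, the instance has at most $n$ jobs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
\emph{Hard graphs of small degree.} We use the derandomized graph products of Alon, Feige, Wigderson and Zuckerman \cite{AFWZ}, and recall them in order to track the size. By the PCP theorem \cite{ALMSS,PY}, there are constants $a>b>0$ such that it is NP-hard to decide whether a bounded-degree graph $G_0$ on $n_0$ vertices has independence number at least $an_0$ or at most $bn_0$. Place on its vertices a constant-degree expander whose nontrivial normalized eigenvalues have absolute value at most a small constant $\lambda$. A vertex set of density $\mu>6\lambda$ contains between a fraction $\mu(\mu-2\lambda)^h$ and a fraction $\mu(\mu+2\lambda)^h$ of the $h$-step walks \cite{AFWZ}; see also \cite[Section~3]{HLW}.

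Let $G_h$ have as vertices the $h$-step walks that span no edge of $G_0$. Two walks are adjacent if together they span an edge. For some integer constant $C\ge2$, this graph has at most $n_0C^h$ vertices and degrees at most $\Delta=C^h$. Its independence number is the largest number of walks inside an independent set of $G_0$. So it is at least a known threshold in the first case, and is smaller than that threshold by a factor $2^{\Omega(h)}$ in the second.

\step{Making the graph regular.} Give each vertex $v$ a twin with $\deg(v)$ loops, each counting once toward the degree, and join $v$ to its twin by $\Delta-\deg(v)$ parallel edges. The resulting multigraph $G$ is $\Delta$-regular. Its independence number is that of $G_h$, because a twin without loops is adjacent to an isolated vertex of $G_h$ and can be exchanged for it. Also $\alpha\ge1/(2\Delta+2)$.

\step{The reduction.} Apply Theorem~\ref{thm:encode} with $D=\Theta(\Delta^3)$. Then $\Delta\log D=O(\alpha D)$, so $\OPT=\Theta(\alpha D)$. Choose $h=\lfloor\beta\log\log n_0\rfloor$, where the constant $\beta>0$ is so small that the factor $2^{D^{O(1)}}$ in the running time is at most $n_0$. The reduction then takes polynomial time, and the instance has $n\le n_0^{O(1)}$ jobs. The values of $\OPT$ in the two cases are separated by a factor $2^{\Omega(h)}=(\log n_0)^{\Omega(1)}$. For a sufficiently small $\varepsilon>0$ and large $n_0$, this exceeds $(\log n)^\varepsilon$.
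\end{proof}

\section{Conclusion}

The integrality gap of the \LP\ is $\log n$ up to a power of $\log\log n$, both on unrelated machines and under restricted assignment. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best approximation ratio for either problem lies between $(\log n)^\varepsilon$ and $O(\log n)$. Under restricted assignment, the cost of forbidding migration is $\Theta(\sqrt m)$ in terms of $m$, whether it is paid in weight or in copies of the machines.

We do not determine the exponent in the hardness bound. An algorithm with ratio $(\log n)^{1-\Omega(1)}$ would have to go beyond the \LP. All our lower bounds use jobs of different weights, and the approximability for unit weights remains open. We have also not derandomized Theorems~\ref{thm:main} and~\ref{thm:two}, whereas the algorithms of \cite{KK} are deterministic.

\end{document}
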